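\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\newcommand{\E}{\mathsf E}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}
\newcommand{\m}{\mathsf m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[The splitting of the Verlinde bundles in genus one]{A short proof of the splitting of the Verlinde bundles in genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oprea's decomposition of the Verlinde bundles on an elliptic curve. All ranks and levels are treated at once, by computing the trace of a single matrix in two ways.
\end{abstract}

\maketitle

\section{Introduction}

The Verlinde bundles, introduced by Popa \cite{Po}, assemble the spaces of nonabelian theta functions of a curve into vector bundles on its Jacobian. In genus one, Oprea \cite{O1} found all their stable summands, together with the multiplicities. The purpose of this note is to give a simpler proof of his result.

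Let $(X,o)$ be a complex elliptic curve, identified with its Jacobian by $p\mapsto\mathcal O_X(p-o)$, and put $\Theta=\mathcal O_X(o)$. Let $U_X(n,d)$ be the moduli space of semistable bundles of rank $n$ and degree $d$. The bundles with a nonzero section form a divisor $\Theta_n\subset U_X(n,0)$, and we use the same symbol for its line bundle. For positive integers $n$ and $\ell$, the Verlinde bundle of level $\ell$ is
$$\E_{n,\ell}={\det}_\star\left(\Theta_n^{\ell}\right),\qquad \det:U_X(n,0)\to\Jac(X)=X.$$

The multiplicities are expressed through the symbol
\begin{equation}\label{symbol}
\left\{\frac{\lambda}{n}\right\}=\prod_{p^\nu\| n}\left([\,p^\nu\mid\lambda\,]-\frac{[\,p^{\nu-1}\mid\lambda\,]}{p^2}\right).
\end{equation}
The product is over the prime powers in the factorization of $n$, and a square bracket is $1$ or $0$ according as the condition in it holds or fails. This is the symbol of \cite{O1}, with its cases merged into one formula. The two results to be proved are the following.

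\begin{theorem}[Oprea]\label{lines}
The bundle $\E_{h,\ell}$ is a direct sum of line bundles if and only if $h$ divides $\ell$. For $\ell=h(q-1)$,
$$\E_{h,\ell}\cong\Theta^{q-1}\otimes\bigoplus_\xi\xi^{\oplus\m_\xi},\qquad
\m_\xi=\sum_{\delta\mid h}\frac{(-1)^{(h+1)(q-1)\delta}}{q\delta^2}\binom{q\delta}{\delta}\left\{\frac{h/\omega}{h/\delta}\right\},$$
where $\xi$ runs over the $h$-torsion line bundles and $\omega$ is the order of $\xi$.
\end{theorem}

For coprime positive integers $r,k$ and a line bundle $\xi$ of degree zero, let $\W_{r,k,\xi}$ denote the stable bundle of rank $r$ and determinant $\Theta^k\otimes\xi$.

\begin{theorem}[Oprea]\label{main}
Let $h,r,k$ be positive integers with $\gcd(r,k)=1$. Then
$$\E_{hr,hk}\cong\bigoplus_\xi\W_{r,k,\xi}^{\oplus\m_\xi},$$
where $\xi$ runs over the $h$-torsion line bundles, and for $\xi$ of order $\omega$,
\begin{equation}\label{mult}
\m_\xi=\sum_{\delta\mid h}\frac{(-1)^{(h+1)kr\delta}}{(r+k)\delta^2}\binom{(r+k)\delta}{r\delta}\left\{\frac{h/\omega}{h/\delta}\right\}.
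\end{equation}
\end{theorem}

The proof in \cite{O1} has three stages:
\begin{itemize}
\item[(i)] for $r=1$, the bundle is pulled back by an isogeny and recovered by descent from the action of a theta group, whose character is found by explicit diagonalization;
\item[(ii)] for $r$ odd, the pullbacks of the stable summands are also identified equivariantly, using the classification of the irreducible representations of finite Heisenberg groups;
\item[(iii)] the case of even $r$ is reduced to (ii) by strange duality and the Fourier--Mukai transform.
\end{itemize}
The sequel \cite{O2} extends the theta group method to all genera, for odd $h$.

We keep two ideas from \cite{O1}: the Verlinde bundle is a symmetric power of a stable bundle of degree one, and the multiplicities can be read from traces. We describe the stable bundles by pairs of matrices $A,B$ which commute up to a root of unity. This description is classical; see \cite{Ma} and \cite[\S1]{FO} for its formulation with Heisenberg groups, and \cite{Ie} for factors of automorphy on elliptic curves.

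The simplification comes from one observation. For coprime $a,b$, the spectrum of $A^aB^b$ is determined by the rank and determinant of the stable bundle. We apply this both to the bundle of degree one and to each unknown summand of its symmetric power. Comparing traces then gives the determinants of the summands, and these determine the summands. The argument is the same for all $h,r,k$. It needs no descent along isogenies, no character tables, no Fourier--Mukai transform and no strange duality.

Section \ref{proof} contains the proof. In Section \ref{degree} we deduce the variant for moduli spaces of nonzero degree.

\section{The proof of Theorems \ref{lines} and \ref{main}}\label{proof}

Apart from textbook facts, we use only the classification of semistable bundles on $X$, due to Atiyah \cite{At} and Tu \cite{Tu}. It says that for coprime $r\geq1$ and $d$,
\begin{itemize}
\item[(A)] $\det:U_X(r,d)\to\Jac^d(X)$ is an isomorphism;
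\item[(B)] direct sum gives an isomorphism $\Sym^hU_X(r,d)\to U_X(hr,hd)$.
\end{itemize}

\subsection{Geometry}

The first lemma is known (see \cite{At,CC} and \cite[\S2.1]{O1}). We include a proof.

\begin{lemma}\label{sym}
The bundle $\E_{n,1}$ is stable of rank $n$ and determinant $\Theta$, and $\E_{n,\ell}\cong\Sym^\ell\E_{n,1}$.
\end{lemma}

\begin{proof}
This is clear for $n=1$, so let $n\geq2$. By (B), $U_X(n,0)=\Sym^nX$. The determinant is the sum map, and $\Theta_n$ is the divisor $o+\Sym^{n-1}X$. The line bundle $\Theta_n$ pulls back to $\Theta\boxtimes\cdots\boxtimes\Theta$ on $X^n$, with the symmetric group permuting the factors. Hence it is ample, and it restricts to $\Theta_{n-1}$ on $o+\Sym^{n-1}X$.

The sum map is a $\mathbb P^{n-1}$-bundle whose fibers are the complete linear series of degree $n$. In each fiber, the divisors through $o$ form a hyperplane. So $\E_{n,1}$ has rank $n$, the space $\Sym^nX$ is its bundle of one-dimensional quotients, and $\Theta_n=\mathcal O(1)$. Thus $\E_{n,\ell}\cong\Sym^\ell\E_{n,1}$, and $\E_{n,1}$ is ample.

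Since $H^1(\mathbb P^{n-1},\mathcal O)=0$, the sequence $0\to\mathcal O\to\Theta_n\to\Theta_{n-1}\to0$ pushes forward to an exact sequence
$$0\to\mathcal O_X\to\E_{n,1}\to\E_{n-1,1}\to0.$$
By induction, $\det\E_{n,1}=\Theta$. Nonzero quotient bundles of $\E_{n,1}$ have positive degree by ampleness, so proper subbundles have degree at most $0$. This proves stability.
\end{proof}

Write $X=\CC/(\Z+\tau\Z)$ with $\operatorname{Im}\tau>0$. For $\mu\in\mathbb Q$, a \emph{module of slope $\mu$} will mean a finite-dimensional Hermitian space $U$ with unitary operators $A,B$ such that
$$BA=e^{2\pi i\mu}AB.$$
This relation says that the two automorphisms
\begin{equation}\label{factors}
(z,u)\mapsto(z+1,Au),\qquad (z,u)\mapsto\left(z+\tau,\ e^{-2\pi i\mu(z+1/2)}Bu\right)
\end{equation}
of $\CC\times U$ commute. The quotient by them is a vector bundle $\V_\mu(U)$ on $X$. The construction respects direct sums, and \eqref{factors} shows that
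$$\Sym^\ell\V_\mu(U)=\V_{\ell\mu}(\Sym^\ell U),\qquad \V_\mu(U)\otimes\V_\mu(U)^\vee=\V_0(\End U).$$

Two cases with $\dim U=1$ are classical. A one-dimensional module of slope $0$ is a unitary character $(x,y)\mapsto A^xB^y$ of $\Z^2$. By the Appell--Humbert theorem \cite[\S2]{Mu}, $\V_0$ is an isomorphism from the group of these characters to the group of line bundles of degree zero. We identify the two groups. Next, for $\mu=1$ and $A=B=1$ we obtain $\Theta$. Indeed, the theta function
$$\sum_{m\in\Z}(-1)^me^{\pi im(m-1)\tau+2\pi imz}$$
is then a section, and its zeros are the lattice points, all simple.

\begin{lemma}\label{stable}
Let $\gcd(r,k)=1$, and let $U$ be a module of slope $k/r$ and dimension $r$. Then $\V_{k/r}(U)\cong\W_{r,k,\xi}$, where $\xi(x,y)=\det(A^xB^y)$.
\end{lemma}

\begin{proof}
Put $V=\V_{k/r}(U)$. Taking determinants in \eqref{factors} gives $\det V=\Theta^k\otimes\xi$. On $\End U$, the operators $A$ and $B$ are unitary and commute, so $V\otimes V^\vee$ is a sum of line bundles of degree zero. It therefore has no subbundle of positive degree. If $F\subset V$ had slope greater than $k/r$, then $F\otimes V^\vee$ would be such a subbundle. Thus $V$ is semistable, and it is stable because $\gcd(r,k)=1$. Now apply (A).
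\end{proof}

Fix $h,r,k$ as in Theorem \ref{main}, and let $\zeta=e^{2\pi i/(hr)}$. Let $S$ have the orthonormal basis $e_m$, $m\in\Z/hr\Z$, with the shift and clock operators
$$Ae_m=e_{m+1},\qquad Be_m=\zeta^me_m.$$
This is a module of slope $1/(hr)$. Rescale $A$ and $B$ by scalars of modulus one so that
$$\det A=\det B=1.$$
By Lemmas \ref{sym} and \ref{stable}, $\E_{hr,1}\cong\V_{1/(hr)}(S)$, and therefore
\begin{equation}\label{model}
\E_{hr,hk}\cong\V_{k/r}\left(\Sym^{hk}S\right).
\end{equation}

\subsection{Algebra}

The second part of the next lemma is the observation mentioned in the introduction.

\begin{lemma}\label{linear}
Let $\gcd(r,k)=1$, and let $U$ be a module of slope $k/r$.
\begin{itemize}
\item[(i)] $U$ is a direct sum of submodules of dimension $r$.
\item[(ii)] If $\dim U=r$ and $\gcd(a,b)=1$, then the eigenvalues of $C=A^aB^b$ are the $r$ distinct $r$-th roots of $(-1)^{r-1}\det C$.
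\end{itemize}
\end{lemma}

\begin{proof}
The number $\epsilon=e^{2\pi ik/r}$ is a primitive $r$-th root of unity.

(i) The operators $A$ and $B^r$ commute, so they have a common eigenvector $v$. The vectors $v,Bv,\dots,B^{r-1}v$ are eigenvectors of $A$ with distinct eigenvalues, and they span a submodule. Pass to its orthogonal complement and repeat.

(ii) We have $BCB^{-1}=\epsilon^aC$ and $A^{-1}CA=\epsilon^bC$. As $\gcd(a,b)=1$, the spectrum of $C$ is invariant under multiplication by $\epsilon$. Hence it has the form $c,c\epsilon,\dots,c\epsilon^{r-1}$, and the product of these numbers is $(-1)^{r-1}c^r$.
\end{proof}

By (i), we can write $\Sym^{hk}S=\bigoplus_jU_j$ with $\dim U_j=r$. Then \eqref{model} and Lemma \ref{stable} give
\begin{equation}\label{split}
\E_{hr,hk}\cong\bigoplus_j\W_{r,k,\xi_j},\qquad \xi_j(x,y)=\det\left(A^xB^y|_{U_j}\right).
\end{equation}
It remains to count how often each character occurs among the $\xi_j$.

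\begin{lemma}\label{trace}
For $(x,y)\in\Z^2$ and $\delta=\gcd(x,y,h)$, we have
\begin{equation}\label{char}
\sum_j\xi_j(x,y)=\frac{(-1)^{(h+1)kr\delta}}{r+k}\binom{(r+k)\delta}{r\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $(x,y)=s(a,b)$ with $s\geq0$ and $\gcd(a,b)=1$, so that $\delta=\gcd(s,h)$. Put $C=A^aB^b$. We compute the trace $T$ of $C^{rs}$ on $\Sym^{hk}S$ in two ways.

First apply Lemma \ref{linear}(ii) to $U_j$. All $r$ eigenvalues of $C^r$ on $U_j$ equal $(-1)^{r-1}\xi_j(a,b)$, so
\begin{equation}\label{first}
T=(-1)^{(r-1)s}\,r\sum_j\xi_j(x,y).
\end{equation}

Now apply it to $S$, with $(hr,1)$ in place of $(r,k)$. The eigenvalues of $C$ on $S$ are $c\zeta^m$, $0\leq m<hr$, where $c^{hr}=(-1)^{hr-1}$. Thus $T$ is the coefficient of $t^{hk}$ in
$$\prod_{m=0}^{hr-1}\left(1-c^{rs}\zeta^{rsm}t\right)^{-1}=\left(1-(c^{rs}t)^{h/\delta}\right)^{-r\delta}.$$
The equality holds because $\zeta^{rs}$ has order $h/\delta$. By the binomial series,
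\begin{equation}\label{second}
T=c^{rshk}\binom{(r+k)\delta-1}{k\delta}=(-1)^{(hr-1)ks}\,\frac{r}{r+k}\binom{(r+k)\delta}{r\delta}.
\end{equation}

Equating \eqref{first} and \eqref{second} gives \eqref{char}, because
$$\big((r-1)+(hr-1)k\big)s\equiv(h+1)krs\equiv(h+1)kr\delta\pmod 2.$$
The first congruence holds since $(r-1)(k-1)$ is even. The second holds since $s\equiv\delta\pmod 2$ whenever $h$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sum \eqref{char} has the same value at $(h,0)$ and $(0,h)$ as at $(0,0)$. Its terms have modulus one, so $\xi_j(h,0)=\xi_j(0,h)=1$ for all $j$. The $\xi_j$ are thus characters of $G=(\Z/h\Z)^2$, that is, $h$-torsion line bundles.

Let $\xi$ be a character of $G$ of order $\omega$, and put $\lambda=h/\omega$. For $n\mid h$, let $f(n)$ be the sum of $\xi^{-1}$ over the elements of $G$ of order exactly $n$. The element $(x,y)$ has order $h/\gcd(x,y,h)$. By Lemma \ref{trace} and orthogonality of characters, the number of $j$ with $\xi_j=\xi$ is
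\begin{equation}\label{count}
\frac1{h^2}\sum_{\delta\mid h}\frac{(-1)^{(h+1)kr\delta}}{r+k}\binom{(r+k)\delta}{r\delta}f(h/\delta).
\end{equation}
The elements killed by $n$ form the subgroup $(h/n)G$ of order $n^2$, and $\xi$ is trivial on it exactly when $n\mid\lambda$. Therefore
$$\sum_{e\mid n}f(e)=n^2\,[\,n\mid\lambda\,].$$
The right side is a multiplicative function of $n$, so M\"obius inversion gives
$$f(n)=\prod_{p^\nu\|n}\left(p^{2\nu}[\,p^\nu\mid\lambda\,]-p^{2\nu-2}[\,p^{\nu-1}\mid\lambda\,]\right)=n^2\left\{\frac\lambda n\right\}.$$
This turns \eqref{count} into \eqref{mult}, and the theorem follows from \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
By Theorem \ref{main}, $\E_{h,\ell}$ is semistable of slope $\ell/h$. It can have a line bundle as a direct summand only if this slope is an integer. For $\ell=h(q-1)$, take $r=1$ and $k=q-1$ in Theorem \ref{main}.
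\end{proof}

\begin{example}
Take $h=r=2$ and $k=1$, a case which \cite{O1} reaches through strange duality. The module $\Sym^2S$ has five summands. For coprime $a,b$, the eigenvalues of $C^2$ on $S$ are $i,i,-i,-i$, so $T=-2$. By \eqref{first}, $\sum_j\xi_j$ equals $1$ at each nonzero element of $(\Z/2\Z)^2$. Hence $\E_{4,2}$ contains $\W_{2,1,\xi}$ twice for trivial $\xi$, and once for each of the three $\xi$ of order two.
\end{example}

\section{Arbitrary degree}\label{degree}

Let $\gcd(r,d)=1$, and let $N$ be a stable bundle of rank $r$ and degree $-d$. Set
$$\Theta_{hr,N}=\{V\in U_X(hr,hd):H^0(V\otimes N)\neq0\},\qquad \E^N_{hr,\ell}={\det}_\star\left(\Theta_{hr,N}^\ell\right).$$
Stability of $N$ is no restriction: otherwise $N$ has a subbundle of larger slope, and by Riemann--Roch the locus is the whole moduli space. The reduction to degree zero below follows \cite[\S3.1]{O1}, and recovers Theorem 3 of that paper.

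\begin{theorem}\label{anydegree}
Let $\phi:\Jac^{hd}(X)\to\Jac(X)$ be the isomorphism $L\mapsto L\otimes(\det N)^h$. For every $\ell\geq1$,
$$\E^N_{hr,\ell}\cong\phi^\star\E_{h,\ell}.$$
In particular, $\E^N_{hr,\ell}$ is a sum of line bundles if and only if $h\mid\ell$, and
$$\E^N_{hr,h(q-1)}\cong\left(\Theta_{1,(\det N)^h}\right)^{q-1}\otimes\bigoplus_\xi(\phi^\star\xi)^{\oplus\m_\xi},$$
with $\xi$ and $\m_\xi$ as in Theorem \ref{lines}.
\end{theorem}

\begin{proof}
By (A), the map $V\mapsto\det V\otimes\det N$ identifies $U_X(r,d)$ with $X$, and it sends $N^\vee$ to $o$. By (B), this identifies $U_X(hr,hd)$ with $\Sym^hX$, and $\phi\circ\det$ with the sum map. For $V\in U_X(r,d)$, stability shows that $H^0(V\otimes N)=\operatorname{Hom}(N^\vee,V)$ is nonzero exactly when $V\cong N^\vee$. Thus $\Theta_{hr,N}$ becomes $o+\Sym^{h-1}X=\Theta_h$, which proves the first assertion. The rest follows from Theorem \ref{lines}, since $\phi^\star\Theta=\Theta_{1,(\det N)^h}$.
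\end{proof}

\end{document}
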